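\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}\newcommand{\p}{\partial}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
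\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\spann}{span}

\title{Analytic continuation of $*$-semigroup representations
without compatibility or smoothness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,\tau)$ be a symmetric Banach--Lie group with Lie algebra
$\fh\oplus\fq$, and let $G^c$ be a 1-connected Lie group with Lie algebra
$\fh\oplus i\fq$. We prove that every non-degenerate strongly continuous
$*$-representation of every open $*$-subsemigroup $S\subset G$ continues
analytically to a unitary representation of $G^c$. This removes the local
$H$-compatibility condition from Oeh's finite dimensional theorem, and it
removes both the smoothness assumption and the condition $S=S(G^\tau)_0$ from
the theorem of Merigon, Neeb and \'Olafsson.

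The semigroup representation is automatically norm analytic along
$[\fq,\fq]\oplus\fq$. If $G$ is finite dimensional and $S$ is connected, we
also show that all its operators have a polar decomposition of Olshanski type,
and that it is determined by its continuation.
\end{abstract}

\section{Introduction}

A symmetric Lie group $(G,\tau)$ comes with the involution
$g^*:=\tau(g)^{-1}$, with a splitting $\g=\fh\oplus\fq$ of its Lie algebra into
eigenspaces of $\tau$, and with the dual Lie algebra $\g^c=\fh\oplus i\fq$.
Let $(\pi,\cH)$ be a non-degenerate strongly continuous $*$-representation of
an open $*$-subsemigroup $S\subset G$. The analytic continuation problem asks
for a unitary representation $\pi^c$ of the 1-connected group $G^c$ with Lie
algebra $\g^c$ such that
\begin{equation}\label{eq:intro}
\pi(\exp(tx)s)=\pi^c(\exp tx)\pi(s)\quad\text{and}\quad
\pi(\exp(ty)s)=e^{-it\p\pi^c(iy)}\pi(s)
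\end{equation}
for $s\in S$, $x\in\fh$, $y\in\fq$ and small $t$. For $S=(0,\infty)\subset\R$
this is the passage from $e^{tA}$ to $e^{itA}$. In reflection positivity it is
the step that leads from euclidean to relativistic symmetries
(cf.\ \cite{NO18}).

Put $H:=(G^\tau)_0$. L\"uscher and Mack \cite{LM75} solved the problem for
contraction representations of the semigroup generated by $H\exp(C)$, where
$G$ is finite dimensional and $C\subset\fq$ is an open invariant convex cone.
Merigon and Neeb \cite{MN12} treated Olshanski semigroups in Banach--Lie
groups, and Merigon, Neeb and \'Olafsson \cite{MNO15} treated semigroups with
$SH=S$. Both of these results assume that the smooth vectors of $\pi$ are
dense, which is a real restriction in infinite dimensions.

The closest earlier work is that of Oeh \cite{Oe21}, who considers arbitrary
open $*$-subsemigroups of finite dimensional groups. He always obtains a
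continuation to the group $G_1^c$ with Lie algebra $[\fq,\fq]\oplus i\fq$. He
reaches $G^c$ if $\pi$ is \emph{locally $H$-compatible}. This means that, for
some symmetric open $\1$-neighborhood $V\subset H$, the ranges of the operators
$\pi(s)$ with $Vs\subset S$ span a dense subspace \cite[Thm.~3.22]{Oe21}.

We show that none of these conditions is needed. Whenever $G$ is a Banach--Lie
group for which $G^c$ exists, there is exactly one $\pi^c$ satisfying
\eqref{eq:intro} (cf.\ Theorem~\ref{thm:main}). The existence of $G^c$ is
automatic in finite dimensions and is also assumed in \cite{MN12,MNO15}. The
theorem goes beyond \cite{Oe21} already for connected finite dimensional
groups, because local $H$-compatibility can fail there
(cf.\ Example~\ref{ex:noncomp}).

For finite dimensional $G$ and connected $S$ we obtain more. Although $S$ need
not have a polar decomposition or contain a one-parameter semigroup, every
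operator of the representation has the form
\[
\pi(s)=\pi^c(h)\,e^{-i\p\pi^c(iy)},\qquad h\in\la\exp\fh\ra\subset G^c,\ y\in\fq
\]
(cf.\ Theorem~\ref{thm:polar}). In \cite[Thm.~4.16]{Oe21}, a description of
this kind is obtained on a subsemigroup generated by an open set of rays
$\exp(\R_{>0}y)\subset S$, provided that such rays exist.

Two observations drive the proofs. First, the closure of the range of $\pi(s)$
is a locally constant function of $s$. Second, the operator $-\log\pi(aa^*)$
behaves like a Hamiltonian: the generators belonging to $\fq$ grow at most
linearly in its spectral parameter, and they change that parameter only by a
bounded amount. These estimates take the place of the smooth vectors in
\cite{MN12,MNO15} and of the Haar measure in \cite{Oe21}.

Several other ingredients are borrowed. The use of Fr\"ohlich's Theorem in this
problem comes from \cite{MN12,MNO15}. The application of Widder's Theorem and
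the isometries $\pi(s)v\mapsto\pi(hs)v$ are taken from
\cite[Prop.~3.10, Lem.~3.13]{Oe21}. Exponentiation by analytic vectors and
energy bounds goes back to Nelson \cite{Nel59} and is familiar from loop groups
\cite{GW84}. Product coordinates adapted to a splitting of a Banach--Lie
algebra are used as in \cite{Me11}, and product formulas for generators in the
spirit of \cite{Ne10}. For semibounded unitary representations, a counterpart
of our analyticity statement is \cite[Thm.~3.7]{Ze15}.

In Section~\ref{sec:ranges} we construct the generators for $\fq$ and let the
universal covering of $H$ act on the closed range of each $\pi(s)$.
Section~\ref{sec:cont} contains the energy bounds and the continuation theorem.
Polar decompositions are treated in Section~\ref{sec:polar} and examples in
Section~\ref{sec:ex}. Appendix~\ref{sec:app} collects the operator estimates
that do not involve the semigroup.

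\subsection*{Notation and conventions}

Hilbert spaces are complex, and scalar products are linear in the second
argument. The generator of $t\mapsto U(\exp tx)$ in a unitary representation
$U$ is written $\p U(x)$. A representation of $S$ is \emph{non-degenerate} if
$\pi(S)\cH$ spans a dense subspace. For $x\in\g$ and $s\in S$, we write
$I(x,s)$ for the component of $0$ in $\{t\in\R:\exp(tx)s\in S\}$.

The group $G$ is a Banach--Lie group, not necessarily connected, and $\tilde H$
is the universal covering of $H$. The norm on $\g$ is $\tau$-invariant and
satisfies $\|[x,y]\|\le\|x\|\|y\|$. We write $x*y$ for the
Baker--Campbell--Hausdorff (BCH) product. By the Inverse Function Theorem,
$(y,x)\mapsto y*x$ is a local diffeomorphism $\fq\times\fh\to\g$ at $0$, and
likewise for every symmetric Banach--Lie algebra. The \emph{Monodromy
Principle} states that a local homomorphism from a 1-connected Lie group to any
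group has the same germ at $\1$ as a unique homomorphism
\cite[Ch.~III, \S6.1]{Bo89}.

The algebraic span of the brackets of elements of $\fq$ is $[\fq,\fq]$, and
$\g_1:=[\fq,\fq]\oplus\fq$. Let $\fm\subset\fh$ consist of all sums
$x=\sum_{j\in\N}[y_j,y_j']$ with $y_j,y_j'\in\fq$ and
$\sum_j\|y_j\|\|y'_j\|<\infty$, and let $\|x\|_\fm\ge\|x\|$ be the infimum of
the latter sums. This is a Banach space in which $[\fq,\fq]$ is dense. The
Jacobi identity gives $\|[x',x]\|_\fm\le2\|x'\|\|x\|_\fm$ for $x'\in\fh$. Hence
\[
\fk:=\fm\oplus\fq\quad\text{and}\quad\fk^c:=\fm\oplus i\fq
\]
are Banach--Lie algebras, continuously included in $\g$ and $\g^c$. If
$\dim G<\infty$, then $\fk=\g_1$.

\section{Ranges of the semigroup operators}\label{sec:ranges}

From now on, $S\subset G$ is a non-empty open $*$-subsemigroup and $(\pi,\cH)$
is a non-degenerate strongly continuous $*$-representation of $S$. The Uniform
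Boundedness Principle, applied to convergent sequences in $S$, shows that $\pi$
is locally bounded. We put
\[
\cH^0:=\spann\pi(S)\cH\quad\text{and}\quad\cH_s:=\overline{\pi(s)\cH}.
\]

We need two classical results. \emph{Widder's Theorem} \cite{Wi34} says that a
continuous function $\varphi$ on an open interval, for which
$\varphi(\frac{t+t'}2)$ is a positive definite kernel, has the form
$\varphi(t)=\int_\R e^{t\lambda}\,d\mu(\lambda)$ with a positive measure $\mu$.
\emph{Fr\"ohlich's Theorem} (\cite{Fr80}; see \cite[Thm.~2.4]{MN12} for this
form) concerns a symmetric operator $A$ with dense domain $\cD$. Suppose that
every $v\in\cD$ is the initial value of a solution
$\gamma:[0,\varepsilon)\to\cD$ of $\gamma'=A\gamma$, where $\varepsilon>0$ may
depend on $v$. Then $A$ is essentially selfadjoint, and these solutions are
given by $\gamma(t)=e^{t\overline A}v$.

\begin{prop}\label{prop:A}
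For every $y\in\fq$ there is a unique selfadjoint operator $A_y$ on $\cH$ with
\begin{equation}\label{eq:A}
\pi(\exp(ty)s)=e^{tA_y}\pi(s)\quad\text{for } s\in S,\ t\in I(y,s).
\end{equation}
It satisfies $A_{ty}=tA_y$ for $t\in\R$.
\end{prop}

\begin{proof}
Let $\gamma_{s,v}(t):=\pi(\exp(ty)s)v$ for $t\in I(y,s)$. For small $t,t'$ we
have $\la\gamma_{s,v}(t),\gamma_{s,v}(t')\ra=\varphi(t+t')$, where
$\varphi(t):=\la v,\pi(s^*\exp(ty)s)v\ra$. With $\mu$ from Widder's Theorem,
$\gamma_{s,v}(t)\mapsto e^{t\lambda}$ therefore extends to an isometry into
$L^2(\mu)$. Thus $\gamma_{s,v}$ is smooth near $0$. Replacing $s$ by
$\exp(t_0y)s$, we see that it is smooth on $I(y,s)$.

Differentiating
$\la\gamma_{s,v}(t),\pi(s')v'\ra=\la\pi(s)v,\gamma_{s',v'}(t)\ra$ shows that
$\pi(s)v\mapsto\gamma_{s,v}'(0)$ extends to a well-defined symmetric operator
on $\cH^0$. Finite sums of the curves $\gamma_{s,v}$ solve the associated
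differential equation inside $\cH^0$. By Fr\"ohlich's Theorem, the closure
$A_y$ is selfadjoint and \eqref{eq:A} holds for $t\ge0$. The construction gives
$A_{ty}=tA_y$, so passing to $-y$ covers $t\le0$. Any selfadjoint operator
satisfying \eqref{eq:A} agrees with $A_y$ on the core $\cH^0$, hence equals
$A_y$.
\end{proof}

\begin{lem}\label{lem:const}
The map $s\mapsto\cH_s$ is locally constant on $S$, and $\cH_s=\cH_{ss^*}$.
Each $\cH_s$ reduces all operators $A_y$, $y\in\fq$.
\end{lem}

\begin{proof}
Every element near $s$ has the form $\exp(y)hs$ with $y\in\fq$ small and
$h\in H$ close to $\1$. From $(hs)^*(hs)=s^*s$ we get
$\ker\pi(hs)=\ker\pi(s)$. Since $e^{A_y}$ is injective, \eqref{eq:A} gives
$\ker\pi(\exp(y)hs)=\ker\pi(hs)$. Thus $\ker\pi(s)$ is locally constant, and so
is
\[
\cH_s=(\ker\pi(s^*))^\perp=(\ker\pi(ss^*))^\perp=\cH_{ss^*}.
\]
By \eqref{eq:A}, the curve $z\mapsto e^{zA_y}\pi(s)v$ is holomorphic on a strip
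around $i\R$, and its values for small real $z$ lie in $\cH_s$. Hence all its
values lie in $\cH_s$, so that $\cH_s$ is invariant under $e^{i\R A_y}$.
\end{proof}

\begin{prop}\label{prop:U}
For $s\in S$ there is a unique strongly continuous unitary representation
$(U_s,\cH_s)$ of $\tilde H$ such that $U_s(\exp x)\pi(s)=\pi(\exp(x)s)$ for all
sufficiently small $x\in\fh$. It depends only on the subspace $\cH_s$, and on
this subspace
\begin{equation}\label{eq:cov}
U_s(h)A_yU_s(h)^{-1}=A_{\Ad(h)y}\quad\text{for } h\in\tilde H,\ y\in\fq.
\end{equation}
\end{prop}

\begin{proof}
Let $h\in H$ be so close to $\1$ that $hs\in S$ and $\cH_{hs}=\cH_s$. Then
$\pi(s)v\mapsto\pi(hs)v$ extends to a unitary operator $U(h)$ on $\cH_s$.
Suppose that $a,ha\in S$ and $\cH_a=\cH_{ha}=\cH_s$. Then
\[
\la\pi(hs)u,\pi(ha)v\ra=\la\pi(s)u,\pi(a)v\ra=\la\pi(hs)u,U(h)\pi(a)v\ra
\]
for all $u,v$, so that $U(h)\pi(a)=\pi(ha)$. This shows that the germ of $U$
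depends only on $\cH_s$. With $a=h's$, it also shows that $U$ is a local
homomorphism. As $U$ is strongly continuous, the Monodromy Principle yields
$U_s$.

For $h$ close to $\1$ and small $t$, the choice $a=\exp(ty)s$ gives
\[
U(h)e^{tA_y}\pi(s)v=\pi(h\exp(ty)s)v=e^{tA_{\Ad(h)y}}\pi(hs)v .
\]
Both sides are holomorphic in $t$ on a strip around $i\R$, so they also agree
for $t\in i\R$. This proves \eqref{eq:cov} near $\1$, and hence on the
connected group $\tilde H$.
\end{proof}

\section{Energy bounds and analytic continuation}\label{sec:cont}

\subsection{Energy bounds}\label{sec:energy}

Fix $s=aa^*$ with $a\in S$ and $\cK:=\cH_s\ne\{0\}$. In this subsection and the
next, $A_y$ stands for its part in $\cK$, and $U:=U_s$. The operator $\pi(s)$
is positive and injective on $\cK$, so that
\[
\pi(s)|_\cK=c\,e^{-B}\quad\text{with } c:=\|\pi(s)\|
\text{ and a selfadjoint } B\ge0 .
\]
Choose $\omega>0$ with $\|\Ad(s)^{-1}\|\le e^{\omega/2}$. For real $n\ge0$, let
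$\cK_n$ be the spectral subspace of $B$ for $[0,n]$, and let
$\cF:=\bigcup_n\cK_n$. As in Appendix~\ref{sec:app}, $\cB$ is the Banach space
of all linear maps $X:\cF\to\cF$ with
\[
X\cK_n\subset\cK_{n+\omega}\ \text{ for all } n
\quad\text{and}\quad
|X|:=\sup_{n\ge0}\frac{\|X|_{\cK_n}\|}{n+\omega}<\infty ,
\]
and $E(X_1,\dots,X_p)$ is the power series of $e^{X_1}\cdots e^{X_p}$, applied
to vectors in $\cF$. Constants denoted by $C$ depend only on $\pi$, $s$ and the
choices made here.

Choose $r>0$ and $M\ge1$ such that all $g$ in $\Omega:=\{\exp x:\|x\|<r\}$
satisfy $gs\in S$, $\cH_{gs}=\cK$ and $\|\pi(gs)\|\le Mc$. We also require
$U(\exp x)\pi(s)=\pi(\exp(x)s)$ for $x\in\fh$ with $\|x\|<r$. For $g\in\Omega$,
define
\[
T(g):\pi(s)\cK\to\cK,\qquad T(g)\pi(s)v:=\pi(gs)v .
\]
The domain contains $\cF$, and the maps $g\mapsto T(g)v$ are continuous. For
$y\in\fq$ and $x\in\fh$ of norm less than $r$, the operators $T(\exp y)$ and
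$T(\exp x)$ are restrictions of $e^{A_y}$ and $U(\exp x)$. The definition gives
\begin{align}
\|T(g)v\|&\le Me^n\|v\| &&\text{for } v\in\cK_n,\label{eq:Tbound}\\
\la u,T(gg')v\ra&=\la T(g^*)u,T(g')v\ra
&&\text{for } u,v\in\pi(s)\cK\text{ and } g,g',gg'\in\Omega.\label{eq:Tmult}
\end{align}

\begin{lem}\label{lem:band}
For $y\in\fq$, the operator $\alpha(y):=A_y|_\cF$ is defined and belongs to
$\cB$. It satisfies $|\alpha(y)|\le C\|y\|$ and
$\alpha(y)\cK_n\subset\cK_{n+\omega/2}$.
\end{lem}

\begin{proof}
By homogeneity we may assume $\|y\|<r$. Let $v\in\cK_n$ be a unit vector. From
\eqref{eq:Tbound} and Lemma~\ref{lem:log} we get $\|A_yv\|\le1+n+\log(2M)$,
which gives the norm estimate.

Let $m>n+\omega/2$, and let $w\in\cK$ be a unit vector orthogonal to $\cK_m$.
For $k\in\N$ put $t_k:=e^{-k\omega/2}$. Then
\[
g_k:=s^{-k}\exp(t_ky)s^k=\exp(t_k\Ad(s)^{-k}y)\in\Omega .
\]
Write $v=\pi(s)^{k+1}v_k$ with $v_k\in\cK_n$, so that
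$\|v_k\|\le c^{-k-1}e^{(k+1)n}$. Then
\[
e^{t_kA_y}v=\pi(\exp(t_ky)s^{k+1})v_k=\pi(s)^k\pi(g_ks)v_k .
\]
Since $\|\pi(s)^kw\|\le c^ke^{-km}$, it follows that
\[
t_k^{-1}\,|\la w,e^{t_kA_y}v\ra|\le Me^ne^{-k(m-n-\omega/2)}\longrightarrow0 .
\]
As $\la w,v\ra=0$, this means $\la w,A_yv\ra=0$. Hence $A_yv\in\cK_m$ for every
$m>n+\omega/2$.
\end{proof}

The vectors in $\cF$ need not be differentiable in all directions of $\g$. The
following lemma replaces the chain rule.

\begin{lem}\label{lem:gen}
Let $x_k\to x$ in $\g$, let $t_k>0$ tend to $0$, and suppose that $v\in\cF$
satisfies $t_k^{-1}(T(\exp t_kx_k)v-v)\to w$. If $x\in\fq$, then $A_xv=w$. If
$x\in\fh$, then $v\in\cD(\p U(x))$ and $\p U(x)v=w$.
\end{lem}

\begin{proof}
Let $t>0$ with $\|tx\|<r$, and put $g_k:=\exp(t_kx_k)$ and
$N_k:=\lfloor t/t_k\rfloor$. For $u\in\pi(s)\cK$ and large $k$, equation
\eqref{eq:Tmult} gives
\[
\la u,T(g_k^{N_k})v-v\ra=\sum_{j=0}^{N_k-1}\la T((g_k^j)^*)u,T(g_k)v-v\ra .
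\]
The map $(x',t')\mapsto T(\exp(t'x')^*)u$ is uniformly continuous on the
compact set $(\{x\}\cup\{x_k:k\ge k_0\})\times[0,t]$ for large $k_0$. In the
limit we obtain
\[
\la u,T(\exp tx)v-v\ra=\int_0^t\la T(\exp(t'x)^*)u,w\ra\,dt' .
\]
For $x\in\fq$, divide by $t$ and let $t\to0$. For $x\in\fh$, the identity says
that $U(\exp tx)v-v=\int_0^tU(\exp t'x)w\,dt'$, which implies the claim.
\end{proof}

\begin{prop}\label{prop:alpha}
For $x\in\fm$ we have $\cF\subset\cD(\p U(x))$. Setting
\[
\alpha(x+y):=(\p U(x)+A_y)|_\cF\qquad(x\in\fm,\ y\in\fq)
\]
defines a bounded linear map $\alpha:\fk\to\cB$, which is a representation of
the Lie algebra $\fk$ on $\cF$.
\end{prop}

\begin{proof}
\emph{Step 1: sums and brackets in $\fq$.} For $y_1,\dots,y_p\in\fq$,
$v\in\cF$ and small $t$, equation \eqref{eq:A} and Lemma~\ref{lem:series} give
\[
T(\exp(ty_1)\cdots\exp(ty_p))v=E(t\alpha(y_1),\dots,t\alpha(y_p))v .
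\]
We have $ty*ty'=t(y+y')+O(t^2)$ and
$ty*ty'*(-ty)*(-ty')=t^2[y,y']+O(t^3)$. Expanding the corresponding series $E$
and applying Lemma~\ref{lem:gen}, we find that $\alpha$ is linear on $\fq$,
that $\cF\subset\cD(\p U([y,y']))$, and that
\begin{equation}\label{eq:qq}
\p U([y,y'])|_\cF=[\alpha(y),\alpha(y')] .
\end{equation}

\emph{Step 2: the representation of $\g_1$.} Let $x,x'\in\fh$, and let
$v\in\cF$ lie in the domains of $\p U(x)$ and $\p U(x')$. Lemma~\ref{lem:gen},
applied to $U(\exp tx)U(\exp tx')v$, shows that $\p U(x+x')v$ exists and equals
$\p U(x)v+\p U(x')v$. So $\alpha$ is defined and linear on $\g_1$. By
\eqref{eq:qq} and Lemma~\ref{lem:band}, its values map $\cK_n$ into
$\cK_{n+\omega}$.

For $u,v\in\cF$, $x\in[\fq,\fq]$ and $y\in\fq$, equation \eqref{eq:cov} gives
\[
\la U(\exp(-tx))u,\alpha(y)v\ra=\la\alpha(e^{t\ad x}y)u,U(\exp tx)v\ra .
\]
Since $\alpha|_\fq$ is bounded and linear, we may differentiate at $t=0$ and
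obtain $[\alpha(x),\alpha(y)]=\alpha([x,y])$. The elements $\xi\in\g_1$ with
$[\alpha(\xi),\alpha(\eta)]=\alpha([\xi,\eta])$ for all $\eta\in\g_1$ form a
subalgebra, which we have just shown to contain $\fq$. Thus $\alpha$ is a
representation of $\g_1$.

\emph{Step 3: a linear bound for brackets.} Formula \eqref{eq:qq} alone gives a
bound that is quadratic in $n$. We improve it to
\begin{equation}\label{eq:bracket}
|\alpha([y,y''])|\le C\|y\|\|y''\|\quad\text{for } y,y''\in\fq .
\end{equation}
Choose $\varepsilon\in(0,1]$ such that $|\alpha(y)|\le1/(6\omega)$ whenever
$y\in\fq$ and $\|y\|\le\varepsilon$. For $\|y\|,\|y'\|\le\varepsilon$, consider
the selfadjoint operators $X_\pm:=e^{\pm iA_y}A_{y'}e^{\mp iA_y}$. If
$v\in\cK_n$ is a unit vector and $|t|\le1$, then Lemma~\ref{lem:series} gives
\[
e^{tX_\pm}v=E(\pm i\alpha(y),t\alpha(y'),\mp i\alpha(y))v
\quad\text{and}\quad\|e^{tX_\pm}v\|\le2^{1+n/\omega}.
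\]
Hence $\|X_\pm v\|\le C(n+\omega)$ by Lemma~\ref{lem:log}. Differentiate the
absolutely convergent series at $t=0$ and sort it by degree in $\alpha(y)$. By
Step~2, this yields
\[
X_\pm v=\sum_{k\ge0}\frac{(\pm i)^k}{k!}\,\alpha((\ad y)^ky')v .
\]
Using \eqref{eq:qq} and the continuity of $\alpha|_\fq$, we conclude that
\[
X_+v-X_-v=2i\,\alpha([y,\sigma_yy'])v,\qquad
\sigma_y:=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)!}(\ad y)^{2j}\big|_\fq .
\]
Now $\|\sigma_y-\1\|\le\sinh(1)-1<\frac12$. So every $y''\in\fq$ with
$\|y''\|\le\varepsilon/2$ has the form $\sigma_yy'$ with
$\|y'\|\le\varepsilon$, and \eqref{eq:bracket} follows by bilinearity.

\emph{Step 4: completion.} Let $x=\sum_j[y_j,y_j']\in\fm$ with
$\sum_j\|y_j\|\|y_j'\|<\infty$, and let $x_N$ be the partial sums. By
\eqref{eq:bracket}, $\alpha(x_N)$ converges in $\cB$ to some $X$. For
$v\in\cF$, we let $N\to\infty$ in
\[
U(\exp tx_N)v-v=\int_0^tU(\exp t'x_N)\alpha(x_N)v\,dt'
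\]
and find $\p U(x)v=Xv$. Thus $\alpha$ is defined and linear on $\fk$, with
$|\alpha(x)|\le C\|x\|_\fm$. The commutation relations extend from the dense
subalgebra $\g_1$ because $(X,X')\mapsto XX'v$ is continuous on
$\cB\times\cB$.
\end{proof}

\subsection{The representation on a single range}

We extend $\alpha$ complex linearly to $\fk_\C$. For $y\in\fq$ and $x\in\fm$,
Lemma~\ref{lem:series}(b) shows that $A_y$ and $\p U(x)$ are the closures of
$\alpha(y)$ and $\alpha(x)$. Together with Lemma~\ref{lem:bch}, it gives
\begin{equation}\label{eq:polarE}
e^{zA_y}U(\exp x)v=E(\alpha(zy*x))v\quad\text{for } z\in\{1,i\},\ v\in\cF,
\end{equation}
whenever $y$ and $x$ are small in $\fq$ and $\fm$. In particular,
\begin{equation}\label{eq:TE}
T(\exp\xi)v=E(\alpha(\xi))v\quad\text{for } v\in\cF
\text{ and small } \xi\in\fk .
\end{equation}
The smallness required here does not depend on $v$.

\begin{prop}\label{prop:single}
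There is a strongly continuous unitary representation $(\pi^c_s,\cK)$ of $G^c$
with $\pi_s^c(\exp x)=U(\exp x)$ for $x\in\fh$ and
$\pi_s^c(\exp iy)=e^{iA_y}$ for $y\in\fq$.
\end{prop}

\begin{proof}
On a $\1$-neighborhood of $G^c$ define
\[
\rho(\exp(iy)\exp x):=e^{iA_y}U(\exp x),\qquad
y\in\fq,\ x\in\fh\text{ small}.
\]
This map is unitary-valued. It is strongly continuous because
$e^{iA_y}v=E(i\alpha(y))v$ depends continuously on small $y$ for $v\in\cF$.

Let $y,y'\in\fq$ and $x,x'\in\fh$ be small, and put $y_1:=e^{\ad x}y'$. In the
Banach--Lie algebra $\fk^c$ we can write $iy*iy_1=iy_2*x_2$ with small
$y_2\in\fq$ and $x_2\in\fm$. By Lemmas~\ref{lem:series} and~\ref{lem:bch} and
by \eqref{eq:polarE}, we have on $\cF$
\[
e^{iA_y}e^{iA_{y_1}}=E(\alpha(iy*iy_1))=e^{iA_{y_2}}U(\exp x_2).
\]
The outer operators are unitary, so they agree on $\cK$. With \eqref{eq:cov} we
obtain
\[
e^{iA_y}U(\exp x)\,e^{iA_{y'}}U(\exp x')=e^{iA_{y_2}}U(\exp(x_2*x*x')).
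\]
In $G^c$ we likewise have
\[
\exp(iy)\exp(x)\exp(iy')\exp(x')=\exp(iy_2)\exp(x_2*x*x').
\]
Thus $\rho$ is a local homomorphism, and the Monodromy Principle provides
$\pi_s^c$. The asserted formulas hold for small $x$ and $y$, hence along the
whole one-parameter groups.
\end{proof}

\subsection{The continuation theorem}

\begin{thm}\label{thm:main}
Let $(G,\tau)$ be a symmetric Banach--Lie group, and let $G^c$ be a 1-connected
Lie group with Lie algebra $\fh\oplus i\fq$. Let $(\pi,\cH)$ be a
non-degenerate strongly continuous $*$-representation of an open
$*$-subsemigroup $S\subset G$. Then there is a unique strongly continuous
unitary representation $(\pi^c,\cH)$ of $G^c$ such that, for all $s\in S$:
\begin{enumerate}
\item $\pi(\exp_G(tx)s)=\pi^c(\exp_{G^c}tx)\pi(s)$ for $x\in\fh$ and
$t\in I(x,s)$.
\item $\pi(\exp_G(ty)s)=e^{-it\p\pi^c(iy)}\pi(s)$ for $y\in\fq$ and
$t\in I(y,s)$.
\end{enumerate}
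Moreover, the following holds:
\begin{enumerate}[resume]
\item For each $s\in S$ there is a holomorphic map $f_s$ from a
$0$-neighborhood of $\fk_\C$ to the Banach space $B(\cH)$ such that
\[
f_s(\xi)=\pi(\exp_G(\xi)s)\ \text{ for }\xi\in\fk,\qquad
f_s(\xi)=\pi^c(\exp_{G^c}\xi)\pi(s)\ \text{ for }\xi\in\fk^c .
\]
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Existence.} Let $s=aa^*$ and $s'=bb^*$ with $a,b\in S$. The elements
$g\in G^c$ satisfying
\[
\la\pi_s^c(g)u,\pi^c_{s'}(g)v\ra=\la u,v\ra
\quad\text{for all } u\in\cH_s,\ v\in\cH_{s'}
\]
form a subgroup. It contains $\exp(iy)$ for $y\in\fq$, because both operators
are then restrictions of the unitary operator $e^{iA_y}$ on $\cH$. It contains
$\exp x$ for small $x\in\fh$, because $(hs)^*(hs')=s^*s'$ for $h\in H$. Hence
it is all of $G^c$. Consequently
\[
\pi^c(g)\sum_jv_j:=\sum_j\pi^c_{s_j}(g)v_j,\qquad
v_j\in\cH_{s_j},\ s_j=a_ja_j^*,
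\]
is a well-defined isometry on $\sum_a\cH_{aa^*}=\sum_a\cH_a$, which is dense by
non-degeneracy. These isometries extend to a strongly continuous unitary
representation of $G^c$.

We have $\p\pi^c(iy)=iA_y$, so (b) is \eqref{eq:A}. Since $U_s=U_{ss^*}$ by
Proposition~\ref{prop:U}, assertion (a) holds for every $s$ and small $t$.
Therefore $t\mapsto\pi^c(\exp(-tx))\pi(\exp(tx)s)$ is locally constant on
$I(x,s)$, which proves (a).

\emph{Uniqueness.} By Proposition~\ref{prop:A}, condition (b) determines
$\p\pi^c(iy)$. For small $t$, condition (a) and Lemma~\ref{lem:const} show that
$\pi^c(\exp tx)$ preserves $\cH_s$, and they determine it there. So it is
determined on each $\cH_s$ for all $t$. Finally, $\exp\fh$ and $\exp(i\fq)$
generate $G^c$.

\emph{Proof of} (c). We may assume $\pi(s)\neq0$. Apply
Subsection~\ref{sec:energy} to the element $ss^*$, and let $Q_j$ be the
spectral projection of $B$ for $[j,j+1)$, $j\in\N_0$. Then
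$\|Q_j\pi(s)\|^2=\|Q_j\pi(ss^*)Q_j\|\le ce^{-j}$. Choose
$\kappa\in(0,1/\omega)$ with $(1-\kappa\omega)^{-1/\omega}<e^{1/2}$. For
$|\alpha(\xi)|\le\kappa$, Lemma~\ref{lem:series} shows that
\[
f_s(\xi):=\sum_{j\ge0}\sum_{k\ge0}\frac1{k!}\,\alpha(\xi)^kQ_j\pi(s)
\]
converges absolutely and uniformly in $B(\cH)$, with majorant
\[
\sum_{j\ge0}(1-\kappa\omega)^{-1-(j+1)/\omega}\,c^{1/2}e^{-j/2}<\infty .
\]
Hence $f_s$ is holomorphic. A small element of $\fk$ or $\fk^c$ has the form
$\xi=zy*x$ as in \eqref{eq:polarE}, and the $j$th term of the series is then
$e^{zA_y}U(\exp x)Q_j\pi(s)$. As $e^{zA_y}$ is closed, we get
$f_s(\xi)=e^{zA_y}\pi^c(\exp x)\pi(s)$. By (a) and (b), this is the claim.
\end{proof}

We refer to $\pi^c$ as the analytic continuation of $\pi$.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item If $\g=\fk$, for instance if $\g=[\fq,\fq]\oplus\fq$, then
$\pi:S\to B(\cH)$ is analytic with respect to the operator norm, and $\cH^0$
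consists of analytic vectors of $\pi^c$.
\item A bounded operator that intertwines two non-degenerate strongly
continuous $*$-representations $\pi_1,\pi_2$ of $S$ also intertwines $\pi_1^c$
and $\pi_2^c$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The norms of $\g$ and $\fk$ are equivalent by the Open Mapping Theorem, so
Theorem~\ref{thm:main}(c) applies.

(b) By uniqueness, $(\pi_1\oplus\pi_2)^c=\pi_1^c\oplus\pi_2^c$, and every
unitary operator commuting with $\pi_1\oplus\pi_2$ commutes with this
representation. The commutant of $\pi_1\oplus\pi_2$ is spanned by its unitary
elements.
\end{proof}

\section{Polar decompositions for connected semigroups}\label{sec:polar}

In this section $G$ is finite dimensional, $S$ is connected, and $\cH\ne\{0\}$.
Then $S\subset G_0$, so that $\Ad(S)$ preserves the ideal $\g_1=\fk$. By
Lemma~\ref{lem:const} and non-degeneracy, $\cH_s=\cH$ for all $s\in S$. Hence
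every $\pi(s)$ is injective with dense range. We write
$H^c:=\la\exp\fh\ra\subset G^c$.

The \emph{Kato--Rellich Theorem} \cite[Thm.~X.12]{RS75} will be used in the
following form. Let $R$ be selfadjoint and bounded above, and let $X$ be
symmetric with $\|Xv\|\le\frac12\|Rv\|+\|v\|$ on $\cD(R)$. Then $R+X$ is
selfadjoint on $\cD(R)$, every core of $R$ is a core of $R+X$, and $R+X$ has an
upper bound that depends only on $R$.

\subsection{The local decomposition}

Fix $a\in S$ and apply Subsection~\ref{sec:energy} to $s=aa^*$. We have
\[
\pi(a)=e^RV\quad\text{with } R:=\tfrac12\log\pi(s)=\tfrac12(\log c-B)
\text{ and $V$ unitary}.
\]
By Lemma~\ref{lem:rel}, $\cD(R)\subset\cD(A_y)$ for all $y\in\fq$, the map
$y\mapsto A_y|_{\cD(R)}$ is linear, and
\begin{equation}\label{eq:rel}
\|A_yv\|\le C\|y\|(\|Rv\|+\|v\|)\quad\text{for } v\in\cD(R).
\end{equation}
For small $y$, the operator $R+A_y$ is therefore selfadjoint on $\cD(R)$ and
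bounded above, with core $\cF$. The finite dimensional real space
$\fa:=\alpha(\g_1)$ is the direct sum of its symmetric part $\alpha(\fq)$ and
its skew-symmetric part $\alpha([\fq,\fq])$.

\begin{lem}\label{lem:delta}
The formula $\delta(X):=[R,X]$ defines an endomorphism of $\fa$ with real
spectrum. It maps each of $\alpha(\fq)$ and $\alpha([\fq,\fq])$ into the other,
and $e^{t\delta}X=e^{tR}Xe^{-tR}$ on $\cF$ for $X\in\fa$ and $t\in\R$.
\end{lem}

\begin{proof}
For $\xi\in\g_1$ and small $t$, the definition of $T$ gives
\[
\pi(s)T(\exp t\xi)=T(\exp(t\Ad(s)\xi))\pi(s)\quad\text{on }\cF .
\]
By \eqref{eq:TE}, the map $\theta(X):=e^{2R}Xe^{-2R}$ thus satisfies
$\theta(\alpha(\xi))=\alpha(\Ad(s)\xi)$. So it preserves $\fa$ and its complex
span $\fb\subset\cB$.

Let $J_n:\fb\to B(\cK_n)$ be the compression to $\cK_n$, and let
$R_n:=R|_{\cK_n}$. Then $J_n$ intertwines $\theta$ with $e^{2\ad R_n}$, and
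$\ad R_n$ is a bounded operator on $B(\cK_n)$ with real spectrum. For large $n$
the map $J_n$ is injective, so all eigenvalues of $\theta|_\fb$ are positive.
Let $\delta:=\frac12\log(\theta|_\fb)$, using the principal branch. This is a
real polynomial in $\theta$ with real eigenvalues, so it preserves $\fa$ and
has real spectrum there.

The holomorphic functional calculus respects intertwining operators. Hence
$J_n\delta=(\ad R_n)J_n$ for all $n$, which means $\delta(X)=[R,X]$. Commutation
with $R$ exchanges symmetric and skew-symmetric operators. Finally, for
$v\in\cK_n$, the curve $e^{-tR}(e^{t\delta}X)e^{tR}v$ in $\cK_{n+\omega}$ has
derivative $0$.
\end{proof}

\begin{prop}\label{prop:local}
For every $b$ in some neighborhood of $a$, there are $h\in H^c$ and $y\in\fq$
such that $R+A_y$ is selfadjoint on $\cD(R)$ and
\[
\pi(b)=\pi^c(h)\,e^{R+A_y}\,V .
\]
\end{prop}

\begin{proof}
Choose a linear right inverse $\ell:\fa\to\g_1$ of $\alpha$ that maps
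$\alpha(\fq)$ into $\fq$ and $\alpha([\fq,\fq])$ into $[\fq,\fq]$. For
$y\in\fq$ put
\[
\xi_y(t):=y+\ell\big((e^{t\delta}-\1)\alpha(y)\big),\quad\text{so that}\quad
\alpha(\xi_y(t))=e^{tR}\alpha(y)e^{-tR}.
\]
Let $g_y:[0,1]\to G$ be the curve with $g_y(0)=\1$ and left logarithmic
derivative $\xi_y$. It is the image of a smooth curve in the integral subgroup
of $\g_1$, and it stays close to $\1$ if $y$ is small.

Let $y$ be small and $u\in\cF$. Consider the continuous curve
\[
u(t):=e^{tR}T(g_y(t)^*)u,\qquad 0\le t\le1 .
\]
For $v\in\cF$, equation \eqref{eq:Tmult} gives
$\la u(t),v\ra=\la u,T(g_y(t))e^{tR}v\ra$. Moreover,
$g_y(t)^{-1}g_y(t+\varepsilon)=\exp(\varepsilon\xi_y(t)+o(\varepsilon))$ with
exponent in $\g_1$. So \eqref{eq:Tmult} and \eqref{eq:TE} yield
\[
\frac d{dt}\la u(t),v\ra
=\la u,T(g_y(t))(\alpha(\xi_y(t))+R)e^{tR}v\ra
=\la u(t),(R+A_y)v\ra .
\]
The integrated form of this identity extends from the core $\cF$ to all
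$v\in\cD(R)$. Taking $v$ in a spectral subspace of $R+A_y$ for a bounded
interval, we obtain an ordinary linear differential equation with a bounded
coefficient. It follows that $u(t)=e^{t(R+A_y)}u$.

Put $g:=g_y(1)$ and write $u=\pi(s)u'$. For every $w\in\cH$,
\[
\la u,\pi(ga)w\ra=\la\pi(g^*s)u',\pi(a)w\ra=\la u(1),Vw\ra
=\la u,e^{R+A_y}Vw\ra .
\]
With Theorem~\ref{thm:main}(a) we conclude that
\[
\pi(\exp(x)g_y(1)a)=\pi^c(\exp x)e^{R+A_y}V
\quad\text{for small } x\in\fh,\ y\in\fq .
\]

It remains to see that $(x,y)\mapsto\exp(x)g_y(1)$ is a local diffeomorphism at
$0$. Its differential is $(x,y)\mapsto x+\int_0^1\xi_y(t)\,dt$, and the
$\fq$-component of this expression is
\[
y+\ell\Big(\Big(\frac{\sinh\delta}{\delta}-\1\Big)\alpha(y)\Big).
\]
If this component vanishes, then applying $\alpha$ gives
$\frac{\sinh\delta}\delta\alpha(y)=0$. Since $\delta$ has real spectrum, we get
$\alpha(y)=0$ and then $y=0$. So the differential is injective, hence
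bijective.
\end{proof}

\subsection{The global decomposition}

Let $W$ be the interior in $\fq$ of $\{y\in\fq:\sup\spec A_y<\infty\}$. A
unitary representation $\rho$ is called \emph{semibounded} if
$\xi\mapsto\sup\spec(i\p\rho(\xi))$ is bounded above on a non-empty open subset
of the Lie algebra.

\begin{thm}\label{thm:polar}
Let $G$ be finite dimensional, let $S\subset G$ be a connected open
$*$-subsemigroup, and let $(\pi,\cH)$ be a non-degenerate strongly continuous
$*$-representation of $S$. For every $s\in S$ there are $h\in H^c$ and $y\in W$
with
\[
\pi(s)=\pi^c(h)\,e^{-i\p\pi^c(iy)} .
\]
In particular, $W\ne\emptyset$. The restriction of $\pi^c$ to the integral
subgroup with Lie algebra $\g_1^c=[\fq,\fq]\oplus i\fq$ is semibounded.
\end{thm}

\begin{proof}
Write the operator polar decomposition as $\pi(b)=V_be^{L_b}$, with $V_b$
unitary and $L_b$ selfadjoint and bounded above. In the notation of the
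previous subsection, $V_a=V$ and $L_a=V_a^{-1}RV_a$.
Proposition~\ref{prop:local} and the uniqueness of polar decompositions give,
for $b$ near $a$,
\begin{equation}\label{eq:VL}
V_b=\pi^c(h)V_a\quad\text{and}\quad L_b=V_a^{-1}(R+A_y)V_a .
\end{equation}
Thus the coset $\pi^c(H^c)V_b$ is locally constant in $b$, hence constant. Since
$V_{aa^*}=\1$, every $V_b$ belongs to $\pi^c(H^c)$.

By \eqref{eq:cov}, conjugation with $V_a$ therefore permutes the operators
$A_y$ through a linear automorphism of $\fq$. Now \eqref{eq:VL} shows that
$\cD:=\cD(L_b)$ does not depend on $b$. It also follows that
$\cD\subset\cD(A_y)$, that $y\mapsto A_y|_\cD$ is linear, and that
\eqref{eq:rel} holds with $L_a$ in place of $R$. Let
\[
\mathcal A:=\{A_y|_\cD:y\in\fq\}.
\]
By \eqref{eq:VL}, the class of $L_b$ modulo the real vector space $\mathcal A$
is locally constant, hence constant. For $b=aa^*$, the operator $\pi(b)$ is
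positive, so that $L_{b^2}=2L_b$. The constant class is therefore zero.

Thus, for each $s\in S$, there is $y\in\fq$ with $L_s=A_y|_\cD$. Both $L_s$ and
$A_y$ are selfadjoint, so $L_s=A_y$. For small $y'\in\fq$, the operator
$A_{y+y'}|_\cD=L_s+A_{y'}$ is selfadjoint and bounded above by the
Kato--Rellich Theorem. It then equals $A_{y+y'}$, which shows $y\in W$.

For the last assertion, choose $a$ of the form $bb^*$. Then $R=L_a=A_{y_0}$ for
some $y_0\in\fq$. By \eqref{eq:polarE} and Lemma~\ref{lem:series}(b), the
operator $\p\pi^c(\xi)$ is the closure of $\alpha(\xi)$ for all $\xi\in\g_1^c$.
Hence $i\p\pi^c(-iy_0+\xi)$ is the closure of $R|_\cF+i\alpha(\xi)$. By
Lemma~\ref{lem:rel} and the Kato--Rellich Theorem, these operators have a
common upper bound for small $\xi$.
\end{proof}

\begin{cor}\label{cor:ff}
Let $G$ be finite dimensional and $S$ be connected. Two non-degenerate strongly
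continuous $*$-representations $\pi_1,\pi_2$ of $S$ have the same intertwining
operators as $\pi_1^c,\pi_2^c$. In particular, $\pi$ is determined by $\pi^c$,
and $\pi$ is irreducible if and only if $\pi^c$ is.
\end{cor}

\begin{proof}
One inclusion is Corollary~\ref{cor:main}(b). For the other, apply
Theorem~\ref{thm:polar} to $\pi_1\oplus\pi_2$. This expresses $\pi_1(s)$ and
$\pi_2(s)$ through $\pi_1^c$ and $\pi_2^c$ with the same pair $(h,y)$.
\end{proof}

\begin{rem}
Suppose that $S$ is possibly disconnected but contains a ray
$\exp(\R_{>0}y)$ with $y\in\fq$, as it does in \cite[Thm.~4.16]{Oe21}. Any two
such rays are joined by the elements $\exp(ty)\exp(t'y')$ with $t,t'\ge0$ not
both zero. So all rays lie in one component $S_0$, which is an open
$*$-subsemigroup. The restriction $\pi|_{S_0}$ is non-degenerate because
$\pi(\exp ty)\pi(s)v\to\pi(s)v$ as $t\to0$, and its continuation is $\pi^c$ by
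uniqueness. Theorem~\ref{thm:polar} thus describes $\pi$ on all of $S_0$.
\end{rem}

\section{Examples}\label{sec:ex}

We first give a representation to which the continuation theorem of
\cite{Oe21} does not apply.

\begin{example}\label{ex:noncomp}
Let $L$ be the universal covering of $\SL_2(\R)$, with the involution that
lifts conjugation by $\operatorname{diag}(1,-1)$. A generator $z$ of the kernel
of the covering satisfies $z^*=z$. The matrices with positive entries form a
contractible open $*$-subsemigroup of $\SL_2(\R)$. Its preimage is the disjoint
union of the sets $z^nP$, $n\in\Z$, where $P$ is the component containing the
ray $\exp\big(\R_{>0}\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\big)$.
This component is an open $*$-subsemigroup of $L$.

Next consider $\SL_2(\R)$ with $g^*=g^\top$, acting on the projective line
$\R/\pi\Z$. Let $J:=[0,\pi/2]$, choose non-empty open arcs $I_j\subset J$ of
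length less than $1/j$, and put
\[
O_j:=\{g\in\SL_2(\R): gJ\subset I_j,\ g^\top J\subset I_j\}.
\]
This is an open $*$-subsemigroup. It is non-empty because it contains the large
powers of any positive definite $g\neq\1$ whose expanding eigenline lies in
$I_j$.

Let $\Lambda:=\{n\in\Z^3\setminus\{0\}:n_3\ge(n_1^2+n_2^2)^{1/2}\}$. Infinitely
many boundary rays of the light cone meet $\Lambda$; call their intersections
with $\Lambda$ the sets $\Lambda_1,\Lambda_2,\dots$. For $n,n'\in\Lambda$,
strict convexity shows that $n+n'\in\Lambda_j$ if and only if
$n,n'\in\Lambda_j$. Put $O(n):=O_j$ for $n\in\Lambda_j$, and $O(n):=\SL_2(\R)$
for all other $n\in\Lambda$. Then
\[
S:=\bigcup_{n\in\Lambda}z^{n_1}P\times z^{n_2}P\times z^{n_3}P\times O(n)
\]
is an open $*$-subsemigroup of the connected group $G:=L^3\times\SL_2(\R)$. The
indicator function $\chi_j$ of the part with $n\in\Lambda_j$ is a continuous
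$*$-character of $S$. Writing $g(s)$ for the last component of $s$, we obtain a
non-degenerate continuous $*$-representation
\[
\pi(s):=\bigoplus_{j\in\N}\chi_j(s)\,g(s)\quad\text{on }\ell^2(\N,\C^2).
\]

Every $\1$-neighborhood $V\subset H$ contains a rotation $k$ in the last factor
by some angle $\vartheta\in(0,\pi/2)$. If $1/j<\vartheta$, then
$kI_j\cap I_j=\emptyset$ and hence $kO_j\cap O_j=\emptyset$. So $\chi_j(s)=0$
whenever $Vs\subset S$, and $\pi$ is not locally $H$-compatible.

Theorem~\ref{thm:main} applies nevertheless. The continuation is a countable
multiple of the defining representation of the factor $\operatorname{SU}(2)$ of
$G^c$. The representation $s\mapsto\bigoplus_jg(s)$ has the same continuation,
and no $\pi(s)$ is injective. So connectedness of $S$ cannot be dropped in
Theorem~\ref{thm:polar} or Corollary~\ref{cor:ff}.
\end{example}

\begin{example}
Let $y\ne0$ be a traceless symmetric matrix whose positive eigenline lies in
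$I_j$. The component of $O_j$ that contains $\exp(ty)$ for all large $t$ is a
connected open $*$-subsemigroup of $\SL_2(\R)$. Its closure does not contain
$\1$, so it contains no ray, and \cite[Thm.~4.16]{Oe21} does not apply.
Theorem~\ref{thm:polar} provides polar decompositions in all its non-degenerate
strongly continuous $*$-representations.
\end{example}

The last example, based on \cite{BN08}, shows that smoothness can fail in the
Banach case.

\begin{example}
Let $G=L^2([0,1],\R)\times\R$ with $\tau(f,t)=(f,-t)$, and let
$S=\{(f,t):t>0\}$. On $L^2([0,1])$ put $\pi(f,t)v:=e^{-t}e^{if}v$. This
representation is non-degenerate and strongly continuous. A smooth vector $v$
would satisfy $f^2v\in L^2$ for all real $f\in L^2$, which forces $v=0$. So the
theorems of \cite{MN12,MNO15} do not apply. The example also shows that $\fk$
cannot be replaced by $\g$ in Theorem~\ref{thm:main}(c).
\end{example}

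\appendix
\section{Operators with linear energy bounds}\label{sec:app}

Let $B\ge0$ be a selfadjoint operator on a Hilbert space $\cK$, and let
$\omega>0$. Define $\cK_n$, $\cF$ and $(\cB,|\cdot|)$ as in
Subsection~\ref{sec:energy}. For $X_1,\dots,X_k\in\cB$ and $v\in\cK_n$ we have
\begin{equation}\label{eq:word}
\|X_1\cdots X_kv\|\le|X_1|\cdots|X_k|\,(n+\omega)\cdots(n+k\omega)\,\|v\| .
\end{equation}
For $0\le\kappa<1/\omega$, the binomial series gives
\begin{equation}\label{eq:binom}
\sum_{k\ge0}\frac{\kappa^k}{k!}(n+\omega)\cdots(n+k\omega)
=(1-\kappa\omega)^{-1-n/\omega}.
\end{equation}

\begin{lem}\label{lem:series}
Let $X_1,\dots,X_p\in\cB$ with $\kappa:=\sum_j|X_j|<1/\omega$, and let
$v\in\cK_n$.
\begin{enumerate}
\item The series
\[
E(X_1,\dots,X_p)v:=\sum_{k_1,\dots,k_p\ge0}
\frac{X_1^{k_1}\cdots X_p^{k_p}v}{k_1!\cdots k_p!}
\]
converges absolutely, and the sum of the norms of its terms is at most
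$(1-\kappa\omega)^{-1-n/\omega}\|v\|$. It depends holomorphically on
$X_1,\dots,X_p$.
\item Symmetric elements of $\cB$ are essentially selfadjoint, and
skew-symmetric ones are essentially skew-adjoint. If each $X_j$ is of one of
these two types, then $e^{\overline{X_1}}\cdots e^{\overline{X_p}}v$ is defined
and equals $E(X_1,\dots,X_p)v$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:word}, \eqref{eq:binom} and the multinomial
formula.

By (a), $\cF$ consists of analytic vectors for every $X\in\cB$. Nelson's
Theorem, which says that a symmetric operator with a dense set of analytic
vectors is essentially selfadjoint \cite[Thm.~X.39]{RS75}, gives the first
claim in (b). The Spectral Theorem gives the formula for $p=1$. For $p>1$, the
partial sums $w_N$ of $E(X_2,\dots,X_p)v$ lie in $\cF$, and
$e^{\overline{X_1}}w_N=E(X_1)w_N$ converges to $E(X_1,\dots,X_p)v$ by (a).
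Since $e^{\overline{X_1}}$ is closed, the claim follows by induction.
\end{proof}

\begin{lem}\label{lem:bch}
Let $\mathfrak l$ be a Banach--Lie algebra, and let $\alpha:\mathfrak l\to\cB$
be a bounded linear map that is a representation on $\cF$. For all $x,x'$ in
some $0$-neighborhood, $E(\alpha(x),\alpha(x'))=E(\alpha(x*x'))$ on $\cF$.
\end{lem}

\begin{proof}
Write $x*x'=\sum_{j\ge1}Z_j$, where $Z_j$ is the BCH term of degree $j$. For
small $x,x'$ we have $\sum_j|\alpha(Z_j)|<1/\omega$. By \eqref{eq:word} and
\eqref{eq:binom}, the expansion of $E(\alpha(x*x'))v$ into words in the
$\alpha(Z_j)$ converges absolutely, so we may sort it by total degree. Since
$\alpha$ preserves brackets, the formal BCH identity shows that the part of
degree $N$ is $\sum_{k+l=N}\alpha(x)^k\alpha(x')^lv/(k!\,l!)$.
\end{proof}

\begin{lem}\label{lem:log}
Let $A$ be selfadjoint, and let $v$ be a unit vector with
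$\|e^{\pm A}v\|\le M$ for both signs, where $M\ge1$. Then $v\in\cD(A)$ and
$\|Av\|\le1+\log(2M)$.
\end{lem}

\begin{proof}
For $N:=\log(2M)$ and $\lambda\in\R$ we have
\[
|\lambda|\le N+e^{|\lambda|-N}\le N+e^{-N}(e^\lambda+e^{-\lambda}).
\]
Now take $L^2$-norms with respect to the spectral measure of $v$.
\end{proof}

\begin{lem}\label{lem:rel}
If $X\in\cB$ is symmetric, then $\cD(B)\subset\cD(\overline X)$ and
\[
\|\overline Xv\|\le4|X|\,\|(B+\omega)v\|\quad\text{for } v\in\cD(B).
\]
\end{lem}

\begin{proof}
Let $Q_j$, $j\in\N_0$, be the spectral projection of $B$ for
$((j-1)\omega,j\omega]$. Then $Q_iXQ_j=0$ for $i>j+1$, and by symmetry also for
$j>i+1$. For $v\in\cF$ this gives
\[
\|Xv\|^2\le3\sum_j\|XQ_jv\|^2\le3|X|^2\sum_j(j+1)^2\omega^2\|Q_jv\|^2
\le12|X|^2\|(B+\omega)v\|^2 .
\]
The assertion follows because $\cF$ is a core of $B$.
\end{proof}

\begin{thebibliography}{MNO15}
\bibitem[BN08]{BN08} D.~Belti\c t\u a and K.-H.~Neeb, \emph{A non-smooth
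continuous unitary representation of a Banach--Lie group}, J. Lie Theory
\textbf{18} (2008), 933--936.
\bibitem[Bo89]{Bo89} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters
1--3}, Springer, 1989.
\bibitem[Fr80]{Fr80} J.~Fr\"ohlich, \emph{Unbounded, symmetric semigroups on a
separable Hilbert space are essentially selfadjoint}, Adv. in Appl. Math.
\textbf{1} (1980), 237--256.
\bibitem[GW84]{GW84} R.~Goodman and N.~R.~Wallach, \emph{Structure and unitary
cocycle representations of loop groups and the group of diffeomorphisms of the
circle}, J. Reine Angew. Math. \textbf{347} (1984), 69--133.
\bibitem[LM75]{LM75} M.~L\"uscher and G.~Mack, \emph{Global conformal
invariance in quantum field theory}, Comm. Math. Phys. \textbf{41} (1975),
203--234.
\bibitem[Me11]{Me11} S.~Merigon, \emph{Integrating representations of
Banach--Lie algebras}, J. Funct. Anal. \textbf{260} (2011), 1463--1475.
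\bibitem[MN12]{MN12} S.~Merigon and K.-H.~Neeb, \emph{Analytic extension
techniques for unitary representations of Banach--Lie groups}, Int. Math. Res.
Not. (2012), no.~18, 4260--4300; arXiv:1102.0213.
\bibitem[MNO15]{MNO15} S.~Merigon, K.-H.~Neeb and G.~\'Olafsson,
\emph{Integrability of unitary representations on reproducing kernel spaces},
Represent. Theory \textbf{19} (2015), 24--55; arXiv:1406.2681.
\bibitem[Ne10]{Ne10} K.-H.~Neeb, \emph{On differentiable vectors for
representations of infinite dimensional Lie groups}, J. Funct. Anal.
\textbf{259} (2010), 2814--2855.
\bibitem[NO18]{NO18} K.-H.~Neeb and G.~\'Olafsson, \emph{Reflection Positivity.
A Representation Theoretic Perspective}, Springer, 2018.
\bibitem[Nel59]{Nel59} E.~Nelson, \emph{Analytic vectors}, Ann. of Math.
\textbf{70} (1959), 572--615.
\bibitem[Oe21]{Oe21} D.~Oeh, \emph{Analytic extensions of representations of
$*$-subsemigroups without polar decomposition}, Int. Math. Res. Not. (2021),
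no.~8, 6200--6245. Statement numbers refer to the December 2018 preprint,
arXiv:1812.10751.
\bibitem[RS75]{RS75} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical
Physics II}, Academic Press, 1975.
\bibitem[Wi34]{Wi34} D.~V.~Widder, \emph{Necessary and sufficient conditions
for the representation of a function by a doubly infinite Laplace integral},
Bull. Amer. Math. Soc. \textbf{40} (1934), 321--326.
\bibitem[Ze15]{Ze15} C.~Zellner, \emph{On the existence of regular vectors},
arXiv:1510.08727.
\end{thebibliography}

\end{document}
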